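\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\Baire}{\IN^\IN}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Low}{\mathsf{L}}
\newcommand{\HP}{\mathsf{H}}
\newcommand{\In}{\subseteq}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\TO}{\Rightarrow}
\newcommand{\IFF}{\Leftrightarrow}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Turing jumps, limits and running times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A limit on the output side of a computation can be traded for a Turing jump on
the input side. Brattka expressed this as a Galois connection whose monad
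describes the low problems and whose comonad describes the problems computable
relative to the halting problem. The substantial step is his limit inversion
theorem, which we prove in a few lines. Every sequence can be interleaved with
blocks in such a way that the length of the $n$--th block is the running time of
the $n$--th machine on the result. The block lengths then give the jump, and an
explicit formula gives the required convergent sequence. We include complete
proofs of the Galois connection, of both characterizations and of the uniformity
in an oracle. We also prove the jump normal form on computable metric spaces,
without compactness and for an arbitrary target space.
\end{abstract}

\maketitle

\section{Introduction}

The link between limits and Turing jumps goes back to Shoenfield's limit
lemma~\cite{Sho59}. Ziegler~\cite{Zie07} brought it to represented spaces by
defining the jump of a representation. This construction was developed further
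by Brattka, de Brecht and Pauly~\cite{BBP12}, who introduced low functions, and
by de Brecht~\cite{dBre14}. Brattka~\cite{Bra18} then showed that jumps and
limits form a Galois connection, and he identified the two composites of these
operations. One of them characterizes lowness, and the other one characterizes
computability relative to the halting problem $0'$. Our aim is a simpler proof of
this result, that is, of \cite[Theorems~4.5, 4.7 and 4.8]{Bra18}.

The difficulty lies in the limit inversion theorem \cite[Theorem~3.1]{Bra18}:
from $p$ and $0'$ one can compute the jump of some sequence that converges to
$p$. The proof in~\cite{Bra18} builds this sequence directly. Each stage adds a
variable number of terms, and each oracle question ranges over the infinite
tuples that respect the terms already fixed and a growing commitment to converge
to $p$. An earlier and more involved argument of Brattka, Hendtlass and
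Kreuzer~\cite[Theorem~14.11]{BHK17} yields one of the main consequences, the
limit control theorem.

We remove the convergence requirement from the construction altogether. We write
down a single sequence of numbers
\[g=u_0\,p(0)\,u_1\,p(1)\,u_2\,p(2)\dots\]
in which the length of the word $u_n$ is the running time of machine $n$ on $g$,
or $0$ if that machine does not halt. The jump of $g$ just records which blocks
are non-empty. The position of $p(n)$ in $g$ is $n$ plus a sum of running times,
so approximating the running times yields a sequence that converges to $p$.

The blocks are chosen by finite extensions, as in Friedberg's jump inversion
theorem~\cite{Fri57}. Something of this kind is to be expected, since limit
inversion implies Friedberg's theorem \cite[Corollary~3.4]{Bra18}. The usual
proof of the latter recovers the coded symbols by replaying the construction with
the help of $0'$. Our choice of block lengths makes this replay unnecessary as
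well. Marking positions by running times is akin to the true stages in the jump
operator of Marcone and Montalb\'an~\cite{MM11}. What we contribute is the use of
such positions to invert limits by an explicit formula.

Section~\ref{sec:limit} contains the two normal forms for limit computable
functions, with the standard argument for the limit lemma. In
section~\ref{sec:halting} we prove limit inversion, using nothing from
section~\ref{sec:limit} except notation and the smn-theorem.
Section~\ref{sec:represented} derives the Galois connection and the two
characterizations. Section~\ref{sec:metric} treats computable metric spaces. No
result of~\cite{Bra18} is assumed, and the only background needed is the utm- and
the smn-theorem~\cite{Wei00}.

\section{Limit computability}
\label{sec:limit}

We follow the notation of~\cite{Bra18}. The symbol $\In$ in the type of a map
indicates that it may be partial, and restrictions of computable functions count
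as computable. We use Cantor's pairing on $\IN$, the interleaving
$\langle q,p\rangle$ of $q,p\in\Baire$, and the tupling
$\langle p_0,p_1,\dots\rangle\langle s,n\rangle:=p_s(n)$. The partial map $\lim$
sends $\langle p_0,p_1,\dots\rangle$ to the pointwise limit of the $p_s$. The
zero sequence is $\widehat0$, and the empty word is $\varepsilon$.

Fix a standard numbering of the Turing machines with inputs in $\Baire$. In $s$
steps a machine sees at most the first $s$ input symbols, and halting takes at
least one step. Put
\begin{align*}
\tau_n(p)&:=\begin{cases}
t&\text{if machine $n$ halts on $p$ after exactly $t$ steps,}\\
0&\text{if it does not halt on $p$,}\end{cases}\\
\tau_{n,s}(p)&:=\begin{cases}
\tau_n(p)&\text{if $\tau_n(p)\leq s$,}\\
0&\text{otherwise.}\end{cases}
\end{align*}
Then $\tau_{n,s}(p)$ is computable from $n,s,p$, and it equals $\tau_n(p)$ for
all large $s$. The \emph{Turing jump} $p'=\J(p)$ is given by
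$p'(n):=\min(1,\tau_n(p))$, and $0':=\J(\widehat0)$. A function $F$ is
\emph{computable relative to $q$} if $F(p)=G\langle q,p\rangle$ on $\dom(F)$ for
some computable $G$. Whenever we say that $p'$ computes something, the algorithm
does not depend on $p$.

\begin{fact}[Jumps]
\label{fact:jump}
If a property $P(p,i)$ is semi-decidable, then $p'$ decides for which $i$ it
holds. In particular, $p'$ computes $p$ and $0'$, and it computes $K(p)'$ for
every computable $K$ with $p\in\dom(K)$.
\end{fact}
\begin{proof}
The smn-theorem gives a computable $r$ such that machine $r(i)$ halts on $p$
exactly when $P(p,i)$ holds. Apply this to the properties ``$p(n)=k$'',
``machine $n$ halts on $\widehat0$'' and ``machine $n$ halts on $K(p)$''.
\end{proof}

In particular, $\J$ is injective.

\begin{definition}[Limit computability]
We call $F:\In\Baire\to\Baire$ \emph{limit computable} if some machine that may
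overwrite its output behaves as follows on each $p\in\dom(F)$: for every $n$,
output cell $n$ holds $F(p)(n)$ from some time on.
\end{definition}

The two normal forms \cite[Theorems~2.6 and 2.14]{Bra18}, which Brattka traces
to Wagner, can be proved in one cycle.

\begin{theorem}[Normal forms]
\label{thm:normal}
For $F:\In\Baire\to\Baire$ the following are equivalent:
\begin{enumerate}
\item $F$ is limit computable,
\item $F=\lim\circ K$ for some computable $K$,
\item $F=G\circ\J$ for some computable $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to obtain the equations on $\dom(F)$, because $K$ and $G$ can be
restricted and $\J$ is injective. Let $p\in\dom(F)$.

(1)$\TO$(2). Let $K(p)\langle s,n\rangle$ be the content of cell $n$ after $s$
steps, or $0$ if it is blank.

(2)$\TO$(3). By Fact~\ref{fact:jump}, $p'$ decides whether
$(\exists t\geq s)\;K(p)\langle t,n\rangle\neq k$. Given $n$, search for a pair
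$(s,k)$ with a negative answer. There is one, and then $k=F(p)(n)$.

(3)$\TO$(1). At stage $s$, run the machine for $G$ for $s$ steps on the sequence
$i\mapsto\min(1,\tau_{i,s}(p))$, and update the output cells to what this run has
printed. The computation of $G(p')(n)$ takes finitely many steps and reads
finitely many bits of $p'$. These bits are correct at all late stages, so cell
$n$ settles on $F(p)(n)$.
\end{proof}

\section{Computability relative to the halting problem}
\label{sec:halting}

The following lemma is the whole construction behind limit inversion.

\begin{lemma}[Interleaving]
\label{lem:interleaving}
From $p\in\Baire$ and $0'$ one can compute words $u_0,u_1,\dots$ such that
$g:=u_0\,p(0)\,u_1\,p(1)\dots$ satisfies $|u_n|=\tau_n(g)$ for all $n$.
\end{lemma}
\begin{proof}
Given $w=u_0\,p(0)\dots u_{n-1}\,p(n-1)$, ask $0'$ whether there is a word $u$
such that machine $n$ halts on $wu\widehat0$ after exactly $|u|$ steps. If so,
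let $u_n$ be the first such word found. The computation sees nothing beyond
$wu_n$, so $\tau_n(g)=|u_n|$. If not, let $u_n:=\varepsilon$. Then $\tau_n(g)=0$,
for if the machine halted on $g$ after $s$ steps, the $s$ symbols that follow $w$
in $g$ would form such a word $u$.
\end{proof}

\begin{theorem}[Limit inversion]
\label{thm:inversion}
There is a function $I:\Baire\to\Baire$ such that $\lim\circ I=\id$ and
$\J\circ I$ is computable relative to $0'$.
\end{theorem}
\begin{proof}
Define a total computable function $D$ by
\[D(g)\langle s,n\rangle:=g\bigl(n+\tau_{0,s}(g)+\dots+\tau_{n,s}(g)\bigr).\]
Given $p$, take $g$ from Lemma~\ref{lem:interleaving} and let $I(p):=D(g)$. For
large $s$ the argument on the right is $n+|u_0|+\dots+|u_n|$, which is the
position of $p(n)$ in $g$. Hence $\lim I(p)=p$. Since $g'(n)=\min(1,|u_n|)$, we
can compute $g'$ from $p$ and $0'$, and $g'$ computes $D(g)'$ by
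Fact~\ref{fact:jump}.
\end{proof}

In the terminology of~\cite{Bra18}, the multi-valued map
$\HP:=\J\circ\lim^{-1}$ is thus computable relative to $0'$. The formula gives a
little more. Each $\tau_{i,s}(g)$ changes at most once as $s$ grows, so the
$n$--th entry of our convergent sequence changes at most $n+1$ times. This may be
compared with Mohrherr's truth-table version of Friedberg's
theorem~\cite{Moh84}.

The argument is uniform in an oracle.

\begin{corollary}[Relativized limit inversion]
\label{cor:relative}
There is a computable $A$ such that for all $p,q\in\Baire$ we have
$A\langle q',p\rangle=\langle q,x\rangle'$ for some $x$ with $\lim x=p$.
\end{corollary}
\begin{proof}
In the two preceding proofs, run the machines on $\langle q,\cdot\,\rangle$. By
Fact~\ref{fact:jump}, $q'$ answers the questions and supplies $q$ for the
searches. We obtain $g$ with $|u_n|=\tau_n\langle q,g\rangle$, and hence
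$\langle q,g\rangle'$. The sequence
$x\langle s,n\rangle:=g(n+\sum_{i\leq n}\tau_{i,s}\langle q,g\rangle)$ has limit
$p$, and $\langle q,x\rangle$ is computable from $\langle q,g\rangle$. So
$\langle q,g\rangle'$ computes $\langle q,x\rangle'$.
\end{proof}

From here we reach \cite[Theorem~3.7]{Bra18} in the same way as Brattka does.
Let $(\Phi_q)_{q\in\Baire}$ be a standard parametrization of the partial
continuous functions on $\Baire$ with $G_\delta$ domain, satisfying the utm- and
smn-theorems~\cite{Wei00}.

\begin{corollary}[Uniform limit control]
There is a total computable $R$ with the following property. If $\lim\Phi_q(x)$
exists for all $x\in\lim^{-1}(p)$, then $\Phi_{\lim R(q)}(p)=\lim\Phi_q(x)$ for
one such $x$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:normal} gives a computable $G$ with
$G(\langle q,x\rangle')=\lim\Phi_q(x)$. So $GA\langle q',p\rangle$ is a value of
the required kind. By the smn-theorem it equals $\Phi_{P(q')}(p)$ for a total
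computable $P$, and Theorem~\ref{thm:normal} gives a computable $R$ with
$P\circ\J=\lim\circ R$.
\end{proof}

\section{Limit computability on represented spaces}
\label{sec:represented}

A \emph{represented space} is a set $X$ with a surjection
$\delta_X:\In\Baire\to X$. The preimages of a point are its \emph{names}. A
\emph{realizer} of a multi-valued \emph{problem} $f:\In X\mto Y$ is a function
that maps every name of every $a\in\dom(f)$ to a name of an element of $f(a)$. A
function on Baire space is \emph{low} if it has the form $\Low\circ K$, where $K$
is computable and $\Low:=\J^{-1}\circ\lim$. A problem is called computable, limit
computable, low or computable relative to $0'$ if one of its realizers is.

\begin{definition}[Jumps of spaces]
The spaces $X'$ and $X_\J$ are the set $X$ with the representations
$\delta_X':=\delta_X\circ\lim$ and $(\delta_X)_\J:=\delta_X\circ\J^{-1}$,
respectively. Their composites are $X^\Low:=(X_\J)'$ and $X_\HP:=(X')_\J$.
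\end{definition}

Thus the names of $a$ in $X_\HP$ are the jumps $x'$ for which $\lim x$ is a name
of $a$ in $X$. The next three theorems are
\cite[Theorems~4.5, 4.8 and 4.7]{Bra18}. In each of them $f:\In X\mto Y$ is an
arbitrary problem between arbitrary represented spaces.

\begin{theorem}[Galois connection]
\label{thm:Galois}
The following are equivalent:
\begin{enumerate}
\item $f:\In X\mto Y$ is limit computable,
\item $f:\In X\mto Y'$ is computable,
\item $f:\In X_\J\mto Y$ is computable.
\end{enumerate}
\end{theorem}
\begin{proof}
A function $K$ realizes the problem in (2) exactly when $\lim\circ K$ realizes
the one in (1). A function $G$ realizes the problem in (3) exactly when
$G\circ\J$ realizes the one in (1). Now apply Theorem~\ref{thm:normal}.
\end{proof}

For $X\In Y$ write $\delta_X\leq\delta_Y$ if the inclusion map is computable.
Taking this map for $f$ gives the order-theoretic form
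\[(\delta_X)_\J\leq\delta_Y\iff\delta_X\leq\delta_Y'.\]
The comonad of this Galois connection is $X\mapsto X_\HP$, and its monad is
$X\mapsto X^\Low$. We treat the comonad first, since the result on the monad
follows from it.

\begin{theorem}[Computability relative to the halting problem]
\label{thm:comonad}
The following are equivalent:
\begin{enumerate}
\item $f:\In X\mto Y$ is computable relative to $0'$,
\item $f:\In X_\HP\mto Y$ is computable,
\item $f:\In X_\HP\mto Y_\HP$ is computable,
\item $f:\In X'\mto Y'$ is computable,
\item $f:\In X'\mto Y'$ is low.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\TO$(2). A name $x'$ computes $\lim x$ by Theorem~\ref{thm:normal}, and it
computes $0'$ by Fact~\ref{fact:jump}.

(2)$\TO$(1). From $0'$ and a name $p$ in $X$, Theorem~\ref{thm:inversion}
computes $I(p)'$. This is a name of the same point in $X_\HP$.

(2)$\TO$(4). This is Theorem~\ref{thm:Galois} for the spaces $X'$ and $Y$.

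(4)$\TO$(3). If $K$ is a computable realizer for (4), then $x'$ computes $K(x)'$.

(3)$\TO$(2). A name $y'$ in $Y_\HP$ computes the name $\lim y$ in $Y$.

(3)$\IFF$(5). By definition, (5) says that $f$ is computable from $X'$ to
$(Y')^\Low=(Y_\HP)'$. By Theorem~\ref{thm:Galois} this is equivalent to (3).
\end{proof}

\begin{theorem}[Low computability]
\label{thm:monad}
The following are equivalent:
\begin{enumerate}
\item $f:\In X\mto Y$ is low,
\item $f:\In X\mto Y^\Low$ is computable,
\item $f:\In X^\Low\mto Y^\Low$ is computable,
\item $f:\In X_\J\mto Y_\J$ is computable,
\item $f:\In X_\J\mto Y_\J$ is computable relative to $0'$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\IFF$(2) is the definition of lowness, and (2)$\IFF$(4) is
Theorem~\ref{thm:Galois} for $X$ and $Y_\J$. We have (4)$\IFF$(5) because names
in $X_\J$ compute $0'$. Finally, (5)$\IFF$(3) is the equivalence of (1) and (4)
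in Theorem~\ref{thm:comonad}, applied to $X_\J$ and $Y_\J$.
\end{proof}

The maximality of the two classes with respect to composition
\cite[Corollaries~2.28 and 3.3]{Bra18} can now be read off from the types.

\begin{corollary}[Composition]
Let $F:\In\Baire\to\Baire$.
\begin{enumerate}
\item $F$ is low if and only if $G\circ F$ is limit computable for all limit
computable $G$.
\item $F$ is computable relative to $0'$ if and only if $F\circ G$ is limit
computable for all limit computable $G$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $B$ be Baire space, represented by the identity. A limit computable $G$ is
computable with the types $B_\J\to B$ and $B\to B'$. The two conditions on $F$
mean that it is computable with type $B_\J\to B_\J$ or $B'\to B'$, respectively.
Composing gives both ``only if'' directions. For the converses take $G=\J$ and
$G=\lim$. Then $F$ is limit computable with type $B\to B_\J$ or $B'\to B$,
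respectively, and Theorem~\ref{thm:Galois} gives the required types.
\end{proof}

\section{Limit computability on metric spaces}
\label{sec:metric}

This section is not needed for the preceding results. Let $(X,d,\alpha)$ be a
\emph{computable metric space}, so $\alpha:\IN\to X$ is dense and the distances
$d(\alpha(i),\alpha(j))$ are uniformly computable. A \emph{Cauchy name} of $a$ is
a $g\in\Baire$ such that $\alpha g(n)\to a$ and
$d(\alpha g(n),\alpha g(k))<2^{-k}$ for $n\geq k$. These names define $\delta_X$.
A set is \emph{c.e.\ open} if it is the union of a c.e.\ family of balls
$B(\alpha(c),r)$ with rational radii. Let $(U_i)_{i\in\IN}$ be the standard
numbering of these sets. The jump $\J_X(a)$ is the characteristic function of
$\{i:a\in U_i\}$. The map $\J_X$ is injective because balls separate points.

The next lemma chooses a name generically in order to control its jump. This
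technique is familiar from the enumeration degrees~\cite{Sos00}. Jumps of points
of metric spaces are studied in detail in~\cite{GKN14}.

\begin{lemma}[Jumps of names]
\label{lem:names}
The representations $\J_X^{-1}$ and $(\delta_X)_\J$ are equivalent, that is,
each is $\leq$ the other.
\end{lemma}
\begin{proof}
The property $\delta_X(g)\in U_i$ is semi-decidable on Cauchy names $g$. So $g'$
computes $\J_X(\delta_X(g))$.

Conversely, let $\J_X(a)$ be given. For a word $v$ put
$V_v:=\bigcap_{k<|v|}B(\alpha v(k),2^{-k-1})$, with $V_\varepsilon:=X$. This set
is c.e.\ open uniformly in $v$, as it is the union of the balls $B(\alpha(c),r)$
with $d(\alpha(c),\alpha v(k))+r<2^{-k-1}$ for all $k<|v|$. Hence $\J_X(a)$
decides whether $a$ lies in a given $V_v$, or in a given c.e.\ union of such sets.

Start with $w_0:=\varepsilon$. Given $w_n$ with $a\in V_{w_n}$, ask whether $w_n$
has a proper extension $v$ such that $a\in V_v$ and machine $n$ halts on
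$v\widehat0$ within $|v|$ steps. If so, let $w_{n+1}$ be the first one found. If
not, let $w_{n+1}$ be the first proper extension $v$ found with $a\in V_v$, which
exists by density. The union $g$ of the $w_n$ satisfies
$d(\alpha g(k),a)<2^{-k-1}$ for all $k$, so it is a Cauchy name of $a$. A
positive $n$--th answer makes machine $n$ halt on $g$. Conversely, if it halts on
$g$, then a long prefix of $g$ shows that the answer was positive. Thus the
sequence of answers is $g'$.
\end{proof}

\begin{theorem}[Jump normal form]
Let $X$ be a computable metric space and $Y$ any represented space. A problem
$f:\In X\mto Y$ is limit computable if and only if there is a computable
$h:\In\Baire\to Y$ with $h(\J_X(a))\in f(a)$ for all $a\in\dom(f)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:Galois} and Lemma~\ref{lem:names}, $f$ is limit computable
exactly when it has a computable realizer $G$ with respect to $\J_X^{-1}$ and
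$\delta_Y$. Given $G$, take $h:=\delta_Y\circ G$. Given $h$, take a computable
realizer of $h$ for $G$.
\end{proof}

For computable metric $Y$ this is \cite[Theorem~5.12]{Bra18}. The proof there
goes through a metric limit normal form and a representation with compact fibers,
and it appeals to compactness to make a convergence uniform on each fiber. That
step needs further justification, since continuous functions on a compact space
can converge pointwise without converging uniformly. The proof above uses none of
these ingredients.

\begin{thebibliography}{99}

\bibitem{Bra18}
V.~Brattka.
A Galois connection between Turing jumps and limits.
\emph{Logical Methods in Computer Science}, 14(3:13), 2018. arXiv:1802.01355.

\bibitem{BBP12}
V.~Brattka, M.~de Brecht and A.~Pauly.
Closed choice and a uniform low basis theorem.
\emph{Annals of Pure and Applied Logic}, 163:986--1008, 2012.

\bibitem{BHK17}
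V.~Brattka, M.~Hendtlass and A.~P.~Kreuzer.
On the uniform computational content of computability theory.
\emph{Theory of Computing Systems}, 61:1376--1426, 2017.

\bibitem{dBre14}
M.~de Brecht.
Levels of discontinuity, limit-computability, and jump operators.
arXiv:1312.0697, 2013.

\bibitem{Fri57}
R.~Friedberg.
A criterion for completeness of degrees of unsolvability.
\emph{Journal of Symbolic Logic}, 22:159--160, 1957.

\bibitem{GKN14}
V.~Gregoriades, T.~Kihara and K.~M.~Ng.
Turing degrees in Polish spaces and decomposability of Borel functions.
arXiv:1410.1052, 2014.

\bibitem{MM11}
A.~Marcone and A.~Montalb\'an.
The Veblen functions for computability theorists.
\emph{Journal of Symbolic Logic}, 76:575--602, 2011.

\bibitem{Moh84}
J.~Mohrherr.
Density of a final segment of the truth-table degrees.
\emph{Pacific Journal of Mathematics}, 115:409--419, 1984.

\bibitem{Sho59}
J.~R.~Shoenfield.
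On degrees of unsolvability.
\emph{Annals of Mathematics}, 69:644--653, 1959.

\bibitem{Sos00}
I.~N.~Soskov.
A jump inversion theorem for the enumeration jump.
\emph{Archive for Mathematical Logic}, 39:417--437, 2000.

\bibitem{Wei00}
K.~Weihrauch.
\emph{Computable Analysis}. Springer, Berlin, 2000.

\bibitem{Zie07}
M.~Ziegler.
Revising type-2 computation and degrees of discontinuity.
arXiv:cs/0607114, 2006.

\end{thebibliography}

\end{document}
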